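\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\pram}{\textsf{PRAM}}

\title{Global to s-t Vertex Connectivity in Parallel:\\ A Simple Reduction by Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai [STOC'25] reduced global vertex
connectivity to s-t vertex connectivity in the \pram{} model, losing a factor $n^{o(1)}$ in work and
depth. Their proof rests on a graph decomposition called common-neighborhood clustering.
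We give a short, self-contained proof that does without it. To locate the small side of a minimum
cut, a few low-degree neighbors of a sampled vertex vote for their own neighbors, and we keep the
vertices supported by half of the voters. The resulting bounds are also stronger: the work grows by
a polylogarithmic factor, and the s-t calls form just two parallel batches.
\end{abstract}

\section{Introduction}

The (global) vertex connectivity problem asks for a smallest set of vertices whose deletion
disconnects a simple undirected graph with $n$ vertices and $m$ edges. In its s-t variant, the set
must separate two given vertices. Li, Nanongkai, Panigrahi, Saranurak and
Yingchareonthawornchai~\cite{LNPSY} reduced the global problem to s-t instances of near-linear total
size, but they build these instances by a graph search that may have large depth. Blikstad, Jiang,
Mukhopadhyay and Yingchareonthawornchai~\cite{BJMY} obtained a parallel reduction by first covering
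the graph with clusters of vertices that have similar neighborhoods. They compute the clusters by
ball growing and repeated contraction, at the price of a factor $n^{o(1)}$. This suggests a question.

\begin{center}
\emph{Can the s-t instances be written down directly, with neither a graph search nor a clustering?}
\end{center}

\noindent
We show that they can, using only sampling, sorting, prefix sums and binary search.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Suppose that s-t vertex connectivity has a \pram{} algorithm with work $W(m,n)$ and depth $D(m,n)$,
where $W(m_1+m_2,n)\ge W(m_1,n)+W(m_2,n)$. Then vertex connectivity has a randomized \pram{}
algorithm, correct with high probability, with work $W(m,n)\cdot\polylog n$ and depth
$O(D(m,n))+\polylog n$.
\end{theorem}

This implies Theorem~1.1 of~\cite{BJMY}, which gives work $W(m,n)\cdot n^{o(1)}$ and depth
$D(m,n)\cdot n^{o(1)}$ under the same hypothesis and conventions (Section~\ref{sec:model}).
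The distributed reduction, the $n^{\omega+o(1)}$-work algorithm and the communication bounds
of~\cite{BJMY} are separate theorems, which we do not reprove.

\paragraph{Previous Work.}
Our proof is closest to the sequential one in~\cite{LNPSY}. From it we take the case distinction on
the number of low-degree vertices in the separator, Lemma~\ref{lem:miss}, the deletion of edges into
the neighborhood of the source, and the use of random non-neighbors as sinks. That paper also bounds
the size of its instances by counting the edges at low-degree separator vertices. Our contribution is
to turn this count into an algorithm of small depth (Lemma~\ref{lem:vote}).

Isolating cuts are due to Li and Panigrahi~\cite{LP} and to Abboud, Krauthgamer and
Trabelsi~\cite{AKT}. Vertex versions appear in~\cite{LNPSY,CQ}, and Section~\ref{sec:iso} repeats the
known argument for completeness. Among later works, \cite{JNSY} uses common-neighborhood clustering
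in deterministic sequential algorithms, and \cite{JY} gives a parallel algorithm for small
connectivity. We know of no proof of the parallel reduction other than that of~\cite{BJMY}.

\section{Technical Overview}

Let $(L,S,R)$ be a minimum vertex cut with $|L|\le|R|$, and let $\delta$ be the minimum degree.
We guess $\ell\approx|L|$ and sample about $n/\ell$ vertices, hoping that some sample $x$ lies in
$L$. Since $n\delta\le 2m$, we can spend about $\delta\ell$ work per sample. Call a degree
\emph{low} if it is less than $\delta+\ell$. Every vertex of $L$ has low degree, and its closed
neighborhood misses fewer than $\ell$ vertices of $L\cup S$.

\paragraph{Case 1: $L\cup S$ has more than $3\ell$ low-degree vertices.}
Then $N[x]$ contains $2\ell$ low-degree vertices. Take any $2\ell$ of them, and let each vote for all
vertices in its closed neighborhood. There are $O(\delta\ell)$ votes, so only $O(\delta)$ vertices
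receive $\ell$ votes or more, and every vertex of $L$ is among them. We keep those whose
neighborhoods are close to that of $x$, and obtain an s-t instance with $O(\delta\ell)$ edges.

\paragraph{Case 2: $L\cup S$ has at most $3\ell$ low-degree vertices.}
Then, with constant probability, $x$ is the only low-degree sample in $L\cup S$, and isolating cuts
find a minimum cut.

\medskip
The vote replaces the graph search of~\cite{LNPSY}, and hence also the clustering and the near-clique
analysis of~\cite{BJMY}. We do not need sketches for estimating distances, or a preliminary reduction
to a single sink.

\section{Preliminaries}

\subsection{Terminologies}

The input is $G=(V,E)$ with $V=\{1,\dots,n\}$ and minimum degree $\delta$. The notation $\tO$ hides
factors polylogarithmic in $n$. For $A\subseteq V$, the set $N[A]$ consists of $A$ and all its
neighbors, and $N(A)=N[A]\setminus A$. We write $N[v]$ and $N(v)$ when $A=\{v\}$. From
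$|N(A)|=|N[A]|-|A|$, $N[A\cup B]=N[A]\cup N[B]$ and $N[A\cap B]\subseteq N[A]\cap N[B]$ we get
\begin{equation}\label{eq:submod}
|N(A\cap B)|+|N(A\cup B)|\le|N(A)|+|N(B)|.
\end{equation}

A \emph{cut} is a partition $(L,S,R)$ of $V$ with $L,R\neq\emptyset$ and no edge between $L$ and $R$.
Its size is $|S|$, and it is an \emph{$(s,t)$-cut} if $s\in L$ and $t\in R$. Let $\kappa$ be the
minimum size of a cut. If $A\ne\emptyset$ and $N[A]\ne V$, then $(A,N(A),V\setminus N[A])$ is a cut,
which we call the \emph{cut of $A$}.

Complete graphs (where the answer is $n-1$ by convention) and graphs with an isolated vertex are
recognized from their degrees, so we exclude them. Thus $\kappa\le\delta$ and $n\le n\delta\le2m$.
\textbf{For the analysis, fix a minimum cut $(L,S,R)$ with $|L|\le|R|$.}

\begin{lemma}\label{lem:miss}
Every $v\in L$ satisfies $N[v]\subseteq L\cup S$, $|N[v]|\le\delta+|L|$, and
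$|(L\cup S)\setminus N[v]|<|L|$. In particular, $|N[u]\triangle N[v]|<2|L|$ for all $u,v\in L$.
\end{lemma}
\begin{proof}
The vertex $v$ has no neighbor in $R$. Also $|N[v]|>\delta$ and
$|L\cup S|=|L|+\kappa\le|L|+\delta$.
\end{proof}

\subsection{Computational Model and Problem Definitions}\label{sec:model}

As in~\cite{BJMY}, solving vertex connectivity means returning a minimum cut, and solving s-t vertex
connectivity means returning a minimum $(s,t)$-cut of an undirected graph. With high probability
(w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. The bounds $W,D\ge1$ are
nondecreasing and, as in~\cite{BJMY}, smooth: multiplying both arguments by $C$ increases them by a
factor at most $\poly(C)$. Superadditivity gives $W(m,n)\ge m$.

A \emph{call of size $q$} runs the s-t algorithm on a simple graph with at most $q$ edges and at most
$\min(q,n+1)$ vertices. If that algorithm is randomized, we run $O(\log n)$ copies in parallel and
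keep the smallest valid cut, so that all calls are correct w.h.p. A call of size $q$ thus takes
$\tO(W(q,n+1))$ work and $D(q,n+1)+\tO(1)$ depth.

Sorting and prefix sums take near-linear work and $\tO(1)$ depth. We keep every $N[v]$ as a sorted
array, so adjacency is tested by one binary search.

\subsection{Sketching}

We compare neighborhoods with the standard hash-tree method from set reconciliation
(see, e.g.,~\cite{BCM}).

\begin{lemma}\label{lem:diff}
After preprocessing in $\tO(m)$ work and $\tO(1)$ depth, the following holds w.h.p. Given any
$u,v\in V$ and $d\ge1$, in $\tO(d)$ work and $\tO(1)$ depth we can decide whether
$|N[u]\triangle N[v]|\le d$, and list this set if so.
\end{lemma}
\begin{proof}
Give each vertex a random string of $\Theta(\log n)$ bits, and let the fingerprint of a set be the
XOR of its strings. Store the prefix XORs of each array $N[v]$. Two binary searches then give the
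fingerprint of $N[v]\cap J$ for any interval $J$. There are polynomially many such sets, so w.h.p.\
distinct ones have distinct fingerprints.

For a query, descend the binary tree of dyadic intervals one level at a time, keeping the intervals
$J$ with $N[u]\cap J\ne N[v]\cap J$ and examining only their children. The intervals of one level are
disjoint, so if more than $d$ are kept we stop and answer no. Otherwise the singletons kept at the
last level form $N[u]\triangle N[v]$.
\end{proof}

Until Section~\ref{sec:main}, we assume that all calls and all these queries are answered correctly.

\section{A Schematic Reduction for Vertex Connectivity}

Both cases of the overview produce objects of the following kind.

\begin{definition}[Region]
A \emph{region} of a vertex $x$ is a set $C\subseteq V$ containing $x$, stored together with the
lists $N[v]\setminus N[x]$ for $v\in C$. Its cost is
\[
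\cost(C)=|N[x]|+\sum_{v\in C}|N[v]\setminus N[x]|.
\]
\end{definition}

\noindent
The sets counted here have union $N[C]$, and the term for $v=x$ is zero. Hence
\begin{equation}\label{eq:cost}
|N[C]|\le\cost(C)\le\sum_{v\in C}|N[v]|.
\end{equation}

\begin{lemma}[Solving a region]\label{lem:solve}
Given a region $C$ of $x$ and a vertex $t\notin N[x]$, we can find a set $A$ minimizing $|N(A)|$
subject to $x\in A\subseteq C$ and $t\notin N[A]$, together with the value $|N(A)|$. This takes one
call of size $2\cost(C)$, plus $\tO(\cost(C))$ work and $\tO(1)$ depth.
\end{lemma}
\begin{proof}
The condition $t\notin N[A]$ says that $A$ avoids $N[t]$. So we test each $v\in C$ and remove it if
$v\in N[t]$. This keeps $x$, does not raise the cost, and leaves only the constraint
$x\in A\subseteq C$.

Build a simple undirected graph $H$ on $N[C]$ and a new vertex $z$. Join $x$ to $N(x)$, join each
$v\in C$ to $N(v)\setminus N[x]$, and join $z$ to $N(C)$. By~\eqref{eq:cost}, $H$ has at most
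$2\cost(C)$ vertices and at most $2\cost(C)$ edges. It is obtained from the stored lists by sorting.

For $x\in A\subseteq C$ we have $N_H(A)=N(A)$. Indeed, every edge of $H$ with an end in $C$ is an
edge of $G$, and every vertex of $N(A)$ lies in $N(x)$ or in $N(v)\setminus N[x]$ for some $v\in A$.
So each feasible $A$ gives an $(x,z)$-cut of $H$ of size $|N(A)|$. Conversely, let $(A,S',B)$ be an
$(x,z)$-cut of $H$. Then $A\subseteq C$ because $z$ is adjacent to all of $N(C)$, and so
$N(A)=N_H(A)\subseteq S'$. A minimum $(x,z)$-cut of $H$ therefore gives a minimizer and its value.
\end{proof}

For an integer $\ell\ge1$, let
\[
U_\ell=\{v\in V:\ |N[v]|\le\delta+\ell\},
\]
and call $x\in U_\ell$ \emph{crowded} if $|N[x]\cap U_\ell|\ge2\ell$. The next two lemmas supply the
regions. They are proved in Sections~\ref{sec:vote} and~\ref{sec:iso}.

\begin{lemma}[Voting]\label{lem:vote}
Given $\ell$ and a crowded vertex $x$, we can compute a region $C$ of $x$ of cost at most
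$10\delta\ell$ in $\tO(\delta\ell)$ work and $\tO(1)$ depth. If $x\in L$ and $|L|\le\ell$, then
$L\subseteq C$.
\end{lemma}

\begin{lemma}[Isolating cuts]\label{lem:iso}
Given an independent set $I$, we can compute a region $C_x$ of every $x\in I$, with total cost at
most $4m$. This takes $O(\log n)$ parallel calls of size $2m$, plus $\tO(m)$ work and $\tO(1)$ depth.
If $x\in L$ and $I\cap(L\cup S)=\{x\}$, then $|N(L\cap C_x)|\le\kappa$.
\end{lemma}

\paragraph{The Schematic Algorithm.}
A \emph{trial} with parameter $\ell\in\{1,\dots,n\}$ has four steps.
\begin{enumerate}
\item Draw $k=\lceil n/(6\ell)\rceil$ vertices of $V$ uniformly and independently. Let $T$ be the set
of drawn vertices that lie in $U_\ell$.
\item Compute a region of every crowded $x\in T$ by Lemma~\ref{lem:vote}.
\item Let $I$ be the set of vertices of $T$ with no neighbor in $T$. Compute a region of every
$x\in I$ by Lemma~\ref{lem:iso}.
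\item For every region computed above, say of a vertex $x$, skip it if $N[x]=V$. Otherwise draw $t$
uniformly from $V\setminus N[x]$, and record the set $A$ and the value $|N(A)|$ given by
Lemma~\ref{lem:solve}.
\end{enumerate}

\begin{lemma}[Correctness of a trial]\label{lem:trial}
Every recorded set $A$ defines a cut of size $|N(A)|$. If $|L|\le\ell<2|L|$, then with probability at
least $1/48$ some recorded set has $|N(A)|=\kappa$.
\end{lemma}
\begin{proof}
The first claim holds because $x\in A$ and $t\notin N[A]$. For the second, let
$Z=(L\cup S)\cap U_\ell$. Lemma~\ref{lem:miss} gives $L\subseteq Z$. Put $Z'=L$ if $|Z|>3\ell$, and
$Z'=Z$ otherwise. In both cases $L\subseteq Z'$ and $|Z'|\le3\ell$. The probability that one draw
lies in $L$ and the other $k-1$ lie outside $Z'$ is
\[
k\cdot\frac{|L|}{n}\Bigl(1-\frac{|Z'|}{n}\Bigr)^{k-1}
\ \ge\ \frac{|L|}{6\ell}\Bigl(1-\frac{3\ell(k-1)}{n}\Bigr)\ \ge\ \frac1{12}\cdot\frac12.
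\]
Suppose this happens, and let $x$ be the draw in $L$. Note that $x\in T$.
\begin{itemize}
\item If $|Z|>3\ell$, then $x$ is crowded, since $N[x]$ misses fewer than $\ell$ vertices of $Z$ by
Lemma~\ref{lem:miss}. Step~2 gives $x$ a region that contains $L$.
\item If $|Z|\le3\ell$, then $T\cap(L\cup S)=\{x\}$. As $N[x]\subseteq L\cup S$, we get $x\in I$ and
$I\cap(L\cup S)=\{x\}$. So the guarantee of Lemma~\ref{lem:iso} applies to $x$ in Step~3.
\end{itemize}
Either way, $x$ has a region $C$ with $|N(L\cap C)|\le\kappa$. By Lemma~\ref{lem:miss},
$V\setminus N[x]$ consists of $R$ and fewer than $|L|\le|R|$ other vertices. Hence the vertex $t$
drawn for $C$ lies in $R$ with probability at least $1/2$. In that event $L\cap C$ is feasible in
Lemma~\ref{lem:solve}, so the recorded set has $|N(A)|\le\kappa$. Equality follows from the first
claim.
\end{proof}

\section{Regions by Voting (Proof of Lemma~\ref{lem:vote})}\label{sec:vote}

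\paragraph{Algorithm.} The input is $\ell$ and a crowded vertex $x$.
\begin{enumerate}
\item Choose any $Y\subseteq N[x]\cap U_\ell$ with $|Y|=2\ell$. Each $y\in Y$ gives one vote to every
vertex of $N[y]$. Count the votes by sorting.
\item For each $v$ with at least $\ell$ votes, use Lemma~\ref{lem:diff} to test whether
$|N[v]\triangle N[x]|\le2\ell$. If so, put $v$ in $C$ and extract $N[v]\setminus N[x]$ from the listed
difference.
\end{enumerate}

\paragraph{Correctness.}
A vertex $v$ receives $|Y\cap N[v]|$ votes. In particular $x$ receives $2\ell$ votes, so $x\in C$.
Now suppose $x\in L$ and $|L|\le\ell$, and let $v\in L$. Since $Y\subseteq N[x]\subseteq L\cup S$,
Lemma~\ref{lem:miss} gives $|Y\setminus N[v]|<\ell$, so $v$ receives more than $\ell$ votes. By the
same lemma $v$ passes the test. Thus $L\subseteq C$.

\paragraph{Complexity.}
As $x$ is crowded, $2\ell\le|N[x]|\le\delta+\ell$. So $\ell\le\delta$, and $|N[y]|\le2\delta$ for all
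$y\in U_\ell$. At most $4\delta\ell$ votes are cast, and hence at most $4\delta$ vertices are tested.
The work is $\tO(\delta\ell)$, the depth is $\tO(1)$, and
$\cost(C)\le2\delta+4\delta\cdot2\ell\le10\delta\ell$. \qed

\section{Regions by Isolating Cuts (Proof of Lemma~\ref{lem:iso})}\label{sec:iso}

\paragraph{Algorithm.}
Assume $I\neq\emptyset$. Label its vertices $0,\dots,|I|-1$ using $\lceil\log_2|I|\rceil$ bits, and
let $x_i$ be bit $i$ of the label of $x$.
\begin{enumerate}
\item For every position $i$ in parallel, compute a smallest cut $(B_{i,0},S_i,B_{i,1})$ such that
$x\in B_{i,x_i}$ for all $x\in I$. This is one call: contract the two nonempty classes
$\{x\in I:x_i=0\}$ and $\{x\in I:x_i=1\}$ to two vertices and remove parallel edges. The two vertices
are non-adjacent because $I$ is independent.
\item Let $C_x=\bigcap_i B_{i,x_i}$ for each $x\in I$. (If $|I|=1$, this means $C_x=V$.)
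\end{enumerate}

\paragraph{Correctness.}
Clearly $x\in C_x$. Suppose $x\in L$ and $I\cap(L\cup S)=\{x\}$. Consider any $A$ with
$x\in A\subseteq L$, and let $B=B_{i,x_i}$. Since $N[A]\cap I=\{x\}$, the set $N[A\cup B]$ avoids the
class of position $i$ that does not contain $x$, while $A\cup B$ contains the class of $x$. So the cut
of $A\cup B$ separates the two classes, and $|N(A\cup B)|\ge|S_i|\ge|N(B)|$. By~\eqref{eq:submod},
$|N(A\cap B)|\le|N(A)|$. Starting from $A=L$ and intersecting with the sets $B_{i,x_i}$ in turn, we
obtain $|N(L\cap C_x)|\le|N(L)|\le\kappa$.

\paragraph{Complexity.}
Distinct labels differ in some bit, so the sets $C_x$ are disjoint. By~\eqref{eq:cost}, their total
cost is at most $\sum_{v\in V}|N[v]|=n+2m\le4m$. Each vertex $v$ finds the set $C_x$ containing it, if
any, by reading off its side in each cut. It then computes $N[v]\setminus N[x]$ with $|N[v]|$ binary
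searches. Outside the calls, this takes $\tO(m)$ work and $\tO(1)$ depth. \qed

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the preprocessing of Lemma~\ref{lem:diff}. Then run $\Theta(\log n)$ independent trials for every
power of two $\ell\le n$, all in parallel, and return the cut of a recorded set $A$ with the least
$|N(A)|$. Since $|L|\le n/2$, one of these powers satisfies $|L|\le\ell<2|L|$. All calls and queries
are correct w.h.p., so by Lemma~\ref{lem:trial} the output is a minimum cut w.h.p.

Consider the work of one trial. We have $k\ell\le n/6+\ell\le2n$, and so $k\delta\ell\le4m$. Step~2
therefore takes $\tO(m)$ work and produces regions of total cost at most $40m$. Step~3 takes
$\tO(W(m,n))$ work and produces regions of total cost at most $4m$. In Step~4, we draw $t$ by choosing
a random rank and locating it among the gaps of the sorted array $N[x]$, in $\tO(|N[x]|)$ work. So
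Step~4 takes $\tO(m)$ work outside its calls, whose sizes $q_j$ sum to at most $88m$. By
superadditivity and smoothness,
\[
\sum_j W(q_j,n+1)\le W(88m,n+1)=O(W(m,n)).
\]
There are $O(\log^2n)$ trials and $W(m,n)\ge m$, so the total work is $\tO(W(m,n))$.

Finally, the calls of all trials form two parallel batches, one for Step~3 and one for Step~4. Every
call has size $O(m)$, and everything else has depth $\tO(1)$. The total depth is
$O(D(m,n))+\polylog n$.
\end{proof}

\end{document}
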